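\documentclass[reqno,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{hyp}[thm]{Hypotheses}
\newtheorem{lemm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\T}{\mathbb T}
\newcommand{\X}{\mathcal X}
\newcommand{\CC}{\mathcal C}
\newcommand{\eps}{\varepsilon}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\scal}[2]{\langle #1,#2\rangle}

\begin{document}
\title[Schauder estimates with rough drifts]{Schauder estimates in Hilbert spaces for discontinuous and distributional drifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We obtain Schauder estimates for the stationary Kolmogorov equation of a semilinear stochastic equation in a Hilbert space, assuming regularity only of a Gaussian average of the drift. When the linear part is bounded we find a necessary and sufficient condition. For the stochastic heat equation with a reaction term $b$ of Besov regularity above $-3/2$, we show that the resolvent is bounded from $C^\alpha$ to $C^{2+\alpha}$ if and only if $b\in B^{2\alpha-2}_{\infty,\infty}$.
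\end{abstract}
\maketitle

\section{Introduction}

Let $W$ be a cylindrical Wiener process on a real separable Hilbert space $\X$. We deal with the equation
\begin{equation}\label{spde}
dX(t,x)=[AX(t,x)+F(X(t,x))]dt+R\,dW(t),\qquad X(0,x)=x\in\X,
\end{equation}
where $A$ generates a strongly continuous semigroup, $R\in\mathcal L(\X)$, and $F$ takes values in $H_R:=R(\X)$. If $P(t)f(x):=\E f(X(t,x))$ and $N$ is the Kolmogorov operator of \eqref{spde}, the solution of $\lambda u-Nu=f$ is
\begin{equation}\label{res}
u=R(\lambda,N)f:=\int_0^\infty e^{-\lambda t}P(t)f\,dt,\qquad\lambda>0.
\end{equation}
We ask for which $F$ the Schauder estimate along $H_R$,
\begin{equation}\label{sch}
\|u\|_{C^{2+\alpha}_R}\le C\|f\|_{C^\alpha_R},
\end{equation}
holds for a given $\alpha\in(0,1)$.

For $F=0$, estimates of this kind are proved in \cite{CDP96,CL19,LR21}, and smooth perturbations with $R=I$ are studied in \cite{DP13}. Our starting point is the theorem of Bignamini and Ferrari \cite[Theorem 2.9]{BF}. It gives \eqref{sch} for uniformly continuous $f$ when $F=RG$, the map $G$ has three bounded and uniformly continuous Fr\'echet derivatives, $R$ is positive, and a dissipativity inequality holds in $H_R$. H\"older drifts are treated in \cite[Proposition 6.6]{BF} if they are bounded and have small norm, and the removal of smallness is left open there. For reaction-diffusion equations in spaces of continuous functions, the Schauder theorems of \cite{CDP12,BF2} allow polynomial growth but require a $C^3$ reaction term. In finite dimension unbounded H\"older drifts are admissible \cite{KP}.

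In finite dimension the drift can be read off the equation, so its H\"older continuity is a natural requirement. The purpose of this paper is to show that in infinite dimension it is not, and that the relevant object is a Gaussian average of $F$. Theorem \ref{main} gives \eqref{sch} for unbounded Borel drifts under a bound on the third differences of this average. It contains \cite[Theorem 2.9]{BF} and removes the smallness assumption mentioned above. Theorem \ref{bounded} is a converse for bounded linear parts. Theorem \ref{heat} identifies the reaction terms for which the stochastic heat equation satisfies \eqref{sch}, throughout the range in which weak well-posedness is proved in \cite{ABLM,BM}. For instance, every bounded Borel reaction term is admissible for every $\alpha<1$, and a Dirac mass is admissible exactly for $\alpha\le1/2$.

The solution of \eqref{spde} is never differentiated with respect to $x$. We instead show that the third differences of $u$ are, up to a regular error, those of the averaged drift tested against the gradient of $u$. Several ingredients come from earlier work. Freezing an unbounded drift along a trajectory is used in \cite{KP,CHM}. Hilbert--Schmidt bounds for derivatives of Gaussian convolutions are used in Schauder theory in \cite{PZ}. Averaged drifts are central in \cite{CG}, and our expansions are in the spirit of paracontrolled calculus \cite{GIP}.

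Section \ref{s:hyp} contains the statements. Sections \ref{s:ou} and \ref{s:res} concern the Ornstein--Uhlenbeck semigroup and the resolvent \eqref{res}. The theorems are proved in Section \ref{s:main}, and Section \ref{s:ex} contains two examples.

\subsection*{Notations}
We write $\|\cdot\|$ for the norm of $\X$ and for operator norms, and $\|\cdot\|_\HS$ for the Hilbert--Schmidt norm of a multilinear map. The space $H:=H_R$ is a Hilbert space with norm $|h|:=\min\{\|x\|:Rx=h\}$ and inner product $\scal\cdot\cdot$. Adjoints are taken in $H$. By $D^j\varphi(x)$ and $\nabla\varphi(x)$ we mean the Fr\'echet derivatives and the gradient at $0$ of $H\ni h\mapsto\varphi(x+h)$. We set
\[
\Delta_h\varphi:=\varphi(\cdot+h)-\varphi,\qquad
[\varphi]_\alpha:=\sup_{0<|h|\le1}|h|^{-\alpha}\|\Delta_h\varphi\|_\infty .
\]
The space of bounded Borel functions on $\X$ is $B_b$. Its subspaces $C^\alpha_R$ and $C^{2+\alpha}_R$ are defined by the norms $\|f\|_\infty+[f]_\alpha$ and $\sum_{j=0}^2\|D^jf\|_\infty+[D^2f]_\alpha$. Requiring uniform continuity on $\X$ of the functions and derivatives involved gives the spaces ${\rm BUC}^\alpha_R$ and ${\rm BUC}^{2+\alpha}_R$ of \cite{BF}.

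\section{Hypotheses and main results}\label{s:hyp}

\begin{hyp}\label{H}
\begin{enumerate}[\rm(i)]
\item $A$ generates a strongly continuous semigroup $S(t)$ on $\X$, which restricts to a strongly continuous semigroup on $H$ with generator $A_R$.
\item $\int_0^1t^{-\eta}\,{\rm Trace}[(S(t)R)(S(t)R)']\,dt<\infty$ for some $\eta>0$, the prime denoting the adjoint in $\X$.
\item $F:\X\to H$ is Borel and $|F(x)-F(x')|\le M(1+\|x-x'\|)$ for all $x,x'\in\X$.
\end{enumerate}
\end{hyp}

The Gaussian process $W_A(t):=\int_0^tS(t-s)R\,dW(s)$ is then continuous in $\X$. By Girsanov's theorem \eqref{spde} has a weak mild solution which is unique in law, and $P(t)$ is a Markov semigroup on $B_b$ (see \cite[Chapter 10]{DZ} and \cite[Appendix]{DFPR}). Fix $C_0,\omega_0>0$ such that
\[
\|R\|+\|S(t)\|_{\mathcal L(\X)}+\|S(t)\|_{\mathcal L(H)}+(\E\|W_A(t)\|^2)^{1/2}\le C_0e^{\omega_0t},\qquad t\ge0.
\]
A constant is \emph{structural} if it depends only on $M,C_0,\omega_0$ and the H\"older exponents involved.

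\begin{defi}
An approximate trajectory from $x$ is a path
\[
y_t=S(t)x+\int_0^tS(t-s)c_s\,ds,
\]
where $c:[0,\infty)\to H$ is Borel, locally bounded and $|F(y_t)-c_t|\le2M$. For $h\in H$ we put
\[
d_t(y,h):=\sum_{j=0}^3(-1)^{3-j}\binom3j\,\E F\big(y_t+jS(t)h+W_A(t)\big).
\]
\end{defi}

Such paths exist. Let $t_0=0$ and $c_t=F(y_{t_j})$ on $[t_j,t_{j+1})$, where $t_{j+1}$ is the first later time at which $\|y_t-y_{t_j}\|=1$. By Gronwall's lemma $c$ stays bounded on bounded intervals, so the $t_j$ cannot accumulate. If $|F|\le2M$ one may simply take $y_t=S(t)x$.

\begin{thm}\label{main}
Assume Hypotheses \ref{H}, and let $\alpha\in(0,1)$ and $0\le\beta<\frac{1+\alpha}{2+\alpha}$. Suppose that, for some $K$, from every $x\in\X$ there is an approximate trajectory such that
\begin{equation}\label{cond}
\Big|\int_0^\tau S(\tau-t)d_t(y,h)\,dt\Big|\le K\tau^{-\beta}|h|^{2+\alpha},\qquad 0<\tau\le1,\ |h|\le1.
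\end{equation}
Then for all $\lambda>0$ and $f\in C^\alpha_R$ we have $u\in C^{2+\alpha}_R$, and \eqref{sch} holds with $C=C(\lambda,\alpha,\beta,K,M,C_0,\omega_0)$. If $f$ and $F$ are uniformly continuous, then $u\in{\rm BUC}^{2+\alpha}_R$.
\end{thm}

The statement is false for every $\beta>\frac{1+\alpha}{2+\alpha}$, as we show in Section \ref{s:ex}.

\begin{cor}\label{holder}
The conclusions of Theorem \ref{main} hold under Hypotheses \ref{H} whenever $[F]_\alpha<\infty$.
\end{cor}

In particular a Lipschitz $G$ suffices in \cite[Theorem 2.9]{BF}. For bounded $F$, formula \eqref{pert} and Lemma \ref{dynkin} below show that $u$ is the only bounded solution with bounded gradient of the equation in \cite[Proposition 6.6]{BF}. That result therefore holds without smallness.

\begin{thm}\label{bounded}
Assume Hypotheses \ref{H}, let $A_R$ be bounded, and let $\alpha\in(0,1)$. For every sufficiently large $\lambda$ the following are equivalent.
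\begin{enumerate}[\rm(a)]
\item There is $C$ such that $u\in C_R^{2+\alpha}$ and $[D^2u]_\alpha\le C[f]_\alpha$ for all $f\in C^\alpha_R$.
\item There is $C$ such that $|\int_0^1d_t(y,h)dt|\le C|h|^{2+\alpha}$ for all approximate trajectories and all $|h|\le1$.
\item The assumption of Theorem \ref{main} holds with $\beta=\alpha/2$.
\end{enumerate}
\end{thm}

This covers perturbations of the Gross Laplacian and of the classical Ornstein--Uhlenbeck operator. We do not claim that \eqref{cond} is necessary for unbounded $A_R$. We do obtain an exact answer for the stochastic heat equation on $\T=\R/\mathbb Z$, namely for
\begin{equation}\label{she}
\X=H=L^2(\T),\qquad A=\tfrac12\partial_\xi^2,\qquad R=I,\qquad F(x)=b\circ x.
\end{equation}
Here $C^\alpha_R$ and $C_R^{2+\alpha}$ are the usual H\"older spaces over $L^2(\T)$. Write $\CC^\theta:=B^\theta_{\infty,\infty}(\R)$. For a distribution $b$, let $N_n$ correspond to Gaussian mollifications $b^n$ of $b$ with variance tending to $0$.

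\begin{thm}\label{heat}
Let $b\in\CC^\theta$ for some $\theta>-3/2$, and let $\lambda>0$. Then $R(\lambda,N_n)$ converges in $\mathcal L(B_b)$ to an operator $R(\lambda,N)$, which equals \eqref{res} if $b$ is a bounded Borel function. For every $\alpha\in(0,1)$,
\[
R(\lambda,N)\in\mathcal L(C^\alpha_R;C_R^{2+\alpha})\quad\Longleftrightarrow\quad b\in\CC^{2\alpha-2}.
\]
\end{thm}

The same approximations converge in law to the weak solution of \cite{BM}, though we shall not need this fact. Reaction terms outside $\bigcup_{\theta>-3/2}\CC^\theta$ are not treated here.

\section{$H_R$ regularity of the Ornstein--Uhlenbeck semigroup}\label{s:ou}

Until we specialize to \eqref{she}, $C$ and $\omega$ denote structural constants that may change from line to line, unless otherwise stated. For Borel maps $\varphi,\psi$ of at most linear growth from $\X$ to a separable Hilbert space, define the following functions of $x$:
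\begin{gather*}
T_t\varphi(x):=\E\varphi(S(t)x+W_A(t)),\\
\Cov_t(\varphi,\psi):=T_t\scal\varphi\psi-\scal{T_t\varphi}{T_t\psi},\qquad \Sigma_t\varphi:=\Cov_t(\varphi,\varphi)^{1/2}.
\end{gather*}
We write $R(\lambda,L):=\int_0^\infty e^{-\lambda t}T_t\,dt$.

\begin{lemm}\label{gauss}
For $t>0$ the map $T_t\varphi$ is smooth along $H$. For $j=1,2,3$ and $s>0$ we have, pointwise on $\X$,
\begin{gather}
\|D^jT_t\varphi\|_\HS\le Ce^{\omega t}t^{-j/2}\Sigma_t\varphi,\qquad DT_{t+s}\varphi=(T_tDT_s\varphi)S(t),\label{g1}\\
\Cov_t(\varphi,\psi)=\int_0^tT_{t-r}\scal{DT_r\varphi}{DT_r\psi}_\HS\,dr.\label{g2}
\end{gather}
If $\varphi$ is real valued, then
\begin{equation}\label{g3}
\|D^jT_t\varphi\|\le Ce^{\omega t}t^{(\alpha-j)/2}[\varphi]_\alpha.
\end{equation}
\end{lemm}

\begin{proof}
The process $RW$ is a cylindrical Wiener process on $H$. Let $Z_t=S(t)x+W_A(t)$ and $I(h)=t^{-1}\int_0^t\scal{S(s)h}{R\,dW(s)}$, so that $\|I(h)\|_{L^2}\le Ce^{\omega t}t^{-1/2}|h|$. The Cameron--Martin formula reads
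\[
T_t\varphi(x+h)=\E\big[\varphi(Z_t)\exp\big(I(h)-\tfrac12\E I(h)^2\big)\big].
\]
Thus $T_t\varphi$ is smooth along $H$, and $D^jT_t\varphi(x)(h_1,\dots,h_j)$ is the expectation of $\varphi(Z_t)$ times the Wick product of $I(h_1),\dots,I(h_j)$. Bessel's inequality in the $j$-th Wiener chaos gives the bound in \eqref{g1}. The identity follows by differentiating under the expectation.

If $\varphi$ is a trigonometric polynomial in finitely many functionals $\ell\in\X^*$, It\^o's formula for the real processes $s\mapsto\ell(S(t-s)Z_s)$ gives
\[
\varphi(Z_t)=T_t\varphi(x)+\int_0^tDT_{t-s}\varphi(Z_s)R\,dW(s).
\]
Such polynomials are dense in $L^2$ of the law of $Z_t$. By \eqref{g1}, for each $s<t$ the integrand depends continuously on $\varphi$ in this norm. Hence the formula holds in general, and It\^o's isometry yields \eqref{g2}.

For \eqref{g3}, put $\chi=I(h)/\|I(h)\|_{L^2}$ and $k=\E[\chi W_A(t)]$. Then $k\in H$, $|k|\le Ce^{\omega t}t^{1/2}$, and $Z_t-\chi k$ is independent of $\chi$. Therefore
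\[
|DT_t\varphi(x)h|=|\E[I(h)(\varphi(Z_t)-\varphi(Z_t-\chi k))]|
\le2[\varphi]_\alpha\E\big[|I(h)|(|\chi k|^\alpha+|\chi k|)\big].
\]
This is the case $j=1$. The others follow from \eqref{g1} applied to $\nabla T_{t/2}\varphi$.
\end{proof}

For bounded $\varphi$, the semigroup law improves \eqref{g1} to $\|D^jT_t\varphi\|_\HS\le C(t\wedge1)^{-j/2}\|\varphi\|_\infty$. We also record three consequences of the lemma, for $t\le1$ and $|h|\le1$:
\begin{gather}
\nabla T_s\varphi=T_{s/2}\big[S(s/2)^*\nabla T_{s/2}\varphi\big],\label{g4}\\
\Sigma_t(T_s\varphi)\le Ce^{\omega s}\min\{1,(t/s)^{1/2}\}\,(T_{t+s}|\varphi|^2)^{1/2},\label{g5}\\
|\Delta_h^3T_t\varphi|\le C[\varphi]_\alpha\min\{|h|t^{(\alpha-1)/2},|h|^3t^{(\alpha-3)/2}\}.\label{g6}
\end{gather}
The integral over $t\in(0,1)$ of the last minimum is at most $C|h|^{2+\alpha}$.

\begin{lemm}\label{zyg}
Let $\gamma\in(0,1)$ and $v:\X\to\R$. If $|\Delta_hv|\le U|h|$ and $|\Delta_h^3v|\le U|h|^{2+\gamma}$ for $|h|\le1$, then $v$ is twice differentiable along $H$ and $\|D^2v\|_\infty+[D^2v]_\gamma\le C_\gamma U$.
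\end{lemm}

\begin{proof}
A continuous function $\phi$ on the unit ball of $\R^d$ is of class $C^{2+\gamma}$ exactly when $\sup|\phi|+\sup|h|^{-2-\gamma}|\Delta^3_h\phi|$ is finite, and this is an equivalent norm \cite[Chapter 4]{Tr}. Apply this to $v(x+\cdot)-v(x)$ on all subspaces of $H$ of dimension $d\le3$. Each assertion to be proved (linearity and bilinearity of the directional derivatives, their bounds, and the Taylor estimates) involves at most three directions.
\end{proof}

\section{$H_R$ regularity of the resolvent}\label{s:res}

Given $\lambda>0$, consider processes
\begin{equation}\label{Y}
Y_t=S(t)x+\int_0^tS(t-s)a_s\,ds+W_A(t),\qquad\int_0^\infty e^{-\lambda t}\E|a_t|\,dt<\infty,
\end{equation}
with $a$ progressively measurable and $H$-valued. By Gronwall's lemma,
\begin{equation}\label{growth}
|c_t|+(\E|F(X(t,x))|^2)^{1/2}\le C(1+|F(0)|+\|x\|)e^{\omega t}.
\end{equation}
So both $a=c$ and $a=F(X)$ are allowed once $\lambda$ exceeds a structural constant.

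\begin{lemm}\label{dynkin}
If $\varphi\in B_b$ and $v=R(\lambda,L)\varphi$, then
\[
v(x)=\int_0^\infty e^{-\lambda t}\E[\varphi(Y_t)-\scal{a_t}{\nabla v(Y_t)}]\,dt.
\]
\end{lemm}

\begin{proof}
For trigonometric polynomials, It\^o's formula gives as before
\[
\E\varphi(Y_t)=T_t\varphi(x)+\int_0^t\E\scal{a_s}{\nabla T_{t-s}\varphi(Y_s)}\,ds.
\]
By \eqref{g1} this identity is stable under bounded pointwise convergence, so it holds on $B_b$. Now take Laplace transforms.
\end{proof}

For an approximate trajectory $y$ we use the notation
\[
u_t:=u(y_t+\cdot),\quad f_t:=f(y_t+\cdot),\quad F_t:=F(y_t+\cdot)-c_t,\quad g_t:=f_t+\scal{F_t}{\nabla u_t}.
\]
Then $|F_t(z)|\le3M(1+\|z\|)$ and $d_t:=d_t(y,h)=\Delta_h^3T_tF_t(0)$. By \eqref{g1},
\begin{equation}\label{dt}
|d_t|\le C\min\{1,|h|^3t^{-3/2}\}\le C|h|^{2+\alpha}t^{-1-\alpha/2},\qquad t\le1,\ |h|\le1.
\end{equation}

\begin{prop}\label{rep}
Assume Hypotheses \ref{H}. There is a structural $\lambda_1$ such that, for $\lambda\ge\lambda_1$ and $f\in B_b$, the function $u$ is differentiable along $H$, $\|\nabla u\|_\infty\le C\|f\|_\infty$, and for every process \eqref{Y}
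\begin{equation}\label{rep1}
u(x)=\int_0^\infty e^{-\lambda t}\E[f(Y_t)+\scal{F(Y_t)-a_t}{\nabla u(Y_t)}]\,dt.
\end{equation}
In particular, for every approximate trajectory,
\begin{equation}\label{rep2}
u_t=\int_0^\infty e^{-\lambda s}T_sg_{t+s}\,ds,\qquad t\ge0.
\end{equation}
\end{prop}

\begin{proof}
Formula \eqref{rep2} at $z$ is \eqref{rep1} with initial point $y_t+z$ and $a_s=c_{t+s}$.

Suppose first that $F$ is bounded, and let $\lambda>0$. For large $\mu>\lambda$ the map $\varphi\mapsto\scal F{\nabla R(\mu,L)\varphi}$ is a contraction on $B_b$. Thus there is $v=R(\mu,L)\varphi$ with $\varphi=f+(\mu-\lambda)u+\scal F{\nabla v}$. Lemma \ref{dynkin} with $Y=X$ gives $v=R(\mu,N)(f+(\mu-\lambda)u)=u$. So $\nabla u$ is bounded, and the resolvent identity for $L$ yields
\begin{equation}\label{pert}
u=R(\lambda,L)\big(f+\scal F{\nabla u}\big).
\end{equation}
Lemma \ref{dynkin} now gives \eqref{rep1}. Differentiate \eqref{rep2} for $t=0$ at the origin. Since $x$ is arbitrary, \eqref{g1} gives
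$\|\nabla u\|_\infty\le C\lambda^{-1/2}(\|f\|_\infty+\|\nabla u\|_\infty)$ for large $\lambda$, whence the gradient bound. Moreover, \eqref{g1} with $j=1,2$ gives $|\Delta_h\nabla T_sg_s(0)|\le Ce^{\omega s}s^{-3/4}|h|^{1/2}\|f\|_\infty$ for $|h|\le1$. Hence $[\nabla u]_{1/2}\le C\|f\|_\infty$.

In general let $F^n$ be the projection of $F$ onto the ball of radius $n$ in $H$. It satisfies Hypotheses \ref{H} with the same $M$. Apply \eqref{rep1} to the corresponding $u^n$, with $Y=X$ the solution for the drift $F$. We get
\[
|u^n(x)-u(x)|\le \frac Cn\|f\|_\infty\int_0^\infty e^{-\lambda t}\E|F(X(t,x))|^2dt .
\]
By \eqref{growth}, $u^n\to u$ uniformly on bounded sets. The uniform bound on $[\nabla u^n]_{1/2}$ implies that the gradients converge in the same sense. Dominated convergence gives \eqref{rep1}.
\end{proof}

The next expansion requires no regularity of $F$.

\begin{prop}\label{exp}
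Assume Hypotheses \ref{H}. There is a structural $\lambda_0\ge\lambda_1$ with the following property. Let $\lambda\ge\lambda_0$ and $f\in C^\alpha_R$ with $[f]_\alpha\le1$. Let $y$ be an approximate trajectory from $x$, and set $q_t:=e^{-\lambda t}\E\nabla u(y_t+W_A(t))$. Then $\|\nabla u\|_\infty\le C$ and, for $|h|\le1$ and $t,\tau\in[0,1]$,
\begin{gather}
\Big|\Delta_h^3u(x)-\int_0^1\scal{d_s}{q_s}\,ds\Big|\le C|h|^{2+\alpha},\label{e1}\\
|q_t-S(\tau)^*q_{t+\tau}|\le C\tau^{1/2}.\label{e2}
\end{gather}
If in addition $u\in C_R^{2+\gamma}$ for some $\gamma\in(0,1)$, then
\begin{equation}\label{e3}
|q_t-S(\tau)^*q_{t+\tau}|\le C(1+[D^2u]_\gamma)\,\tau^{(1+\gamma)/(2+\gamma)}.
\end{equation}
\end{prop}

\begin{proof}
By \eqref{g1} and \eqref{g3},
\begin{equation}\label{e4}
\|D^jT_sg_r(z)\|\le Ce^{\omega s}s^{-j/2}(1+\|\nabla u\|_\infty)(1+\|z\|),\qquad j=1,2,3.
\end{equation}
As before, this gives $\|\nabla u\|_\infty\le C$ for large $\lambda$.

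Put $p_t=T_t\nabla u_t(0)=e^{\lambda t}q_t$. By \eqref{rep2} and \eqref{g4}, $\nabla u_t=\int_0^\infty e^{-\lambda s}T_{s/2}\psi_s\,ds$ with $|\psi_s(z)|\le Ce^{\omega s}s^{-1/2}(1+\|z\|)$. For $t\le1$ and $z\in H$ with $|z|\le3$, estimates \eqref{g1} and \eqref{g5} give
\begin{align*}
(T_t|\nabla u_t-p_t|^2(z))^{1/2}&\le\Sigma_t\nabla u_t(z)+|T_t\nabla u_t(z)-T_t\nabla u_t(0)|\\
&\le C\int_0^\infty \frac{e^{-s}}{s^{1/2}}\min\Big\{1,\frac{t^{1/2}+|z|}{s^{1/2}}\Big\}ds\le C(t^{1/2}+|z|)^{(1+\alpha)/2}.
\end{align*}
Since $\nabla u$ is bounded, the corresponding $L^m$ norm, with $m=(1+\alpha)/\alpha>2$, is at most $C(t^{1/2}+|z|)^\alpha$. All Gaussian moments of $F_t$ are bounded. By H\"older's inequality, $\rho_t:=\scal{F_t}{\nabla u_t-p_t}$ satisfies $(T_t\rho_t^2(z))^{1/2}\le C(t^{1/2}+|z|)^\alpha$. Hence, by \eqref{g1},
\[
|\Delta_h^3T_t\rho_t(0)|\le C(t^{1/2}+|h|)^\alpha\min\{1,|h|^3t^{-3/2}\},
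\]
and the integral of this over $(0,1)$ is at most $C|h|^{2+\alpha}$.

Now $\Delta^3_hu(x)=\int_0^\infty e^{-\lambda t}\Delta_h^3T_tg_t(0)\,dt$. The times $t\ge1$ contribute $O(|h|^3)$ by \eqref{e4}. For $t\le1$ write $g_t=f_t+\scal{F_t}{p_t}+\rho_t$ and use \eqref{g6} for $f_t$. This proves \eqref{e1}.

Next, let
\[
w:=u_t-e^{-\lambda\tau}T_\tau u_{t+\tau}=\int_0^\tau e^{-\lambda s}T_sg_{t+s}\,ds.
\]
Then $q_t-S(\tau)^*q_{t+\tau}=e^{-\lambda t}T_t\nabla w(0)$, so \eqref{e2} follows from \eqref{e4}. If $u\in C^{2+\gamma}_R$, the first expression for $w$ gives $[D^2w]_\gamma\le C[D^2u]_\gamma$. The second gives $|w(z+k)-w(z-k)|\le C\tau(1+\|z\|)$ for $|k|\le1$. By Taylor's formula,
\[
|\scal{\nabla w(z)}k|\le C\tau(1+\|z\|)+C[D^2u]_\gamma|k|^{2+\gamma}.
\]
Taking $|k|=\tau^{1/(2+\gamma)}$ proves \eqref{e3}.
\end{proof}

\section{Proofs of the main results}\label{s:main}

\subsection*{The abstract equation}

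\begin{proof}[Proof of Theorem \ref{main}]
Constants may now also depend on $K,\beta,\lambda$. Let first $\lambda\ge\lambda_0$ and $[f]_\alpha\le1$. Denote the integral in \eqref{cond} by $m_\tau$. By \eqref{dt}, $|m_\tau|\le C|h|^2$. Interpolating with \eqref{cond},
\begin{equation}\label{m}
|m_\tau|\le C\tau^{-\beta\gamma/\alpha}|h|^{2+\gamma},\qquad0\le\gamma\le\alpha.
\end{equation}
Set $\tau_j=2^{-j}$, $r_0=q_1$, and $r_j=q_{\tau_j}-S(\tau_j)^*q_{\tau_{j-1}}$ for $j\ge1$. For $t\in(\tau_{k+1},\tau_k]$, telescoping and \eqref{e2} give
\[
\sum_{j\le k}S(\tau_j-t)^*r_j=S(\tau_k-t)^*q_{\tau_k}=q_t+O(t^{1/2}).
\]
Insert this in \eqref{e1} and bound the error by \eqref{dt}. Since $|r_j|\le C\tau_j^{1/2}$, we may exchange sum and integral, obtaining
\begin{equation}\label{sum}
|\Delta_h^3u(x)|\le C|h|^{2+\alpha}+\sum_{j\ge0}|m_{\tau_j}||r_j|.
\end{equation}

Let $\nu(\gamma)=(1+\gamma)/(2+\gamma)$. The function $\nu(\gamma)-\beta\gamma/\alpha$ is concave and positive at $0$ and at $\alpha$. Choose $n$ so that its minimum on $[0,\alpha]$ exceeds $\beta/n$, and put $\gamma_i=i\alpha/n$. Then $\nu(\gamma_i)>\beta\gamma_{i+1}/\alpha$ for $i<n$.

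Suppose that $|r_j|\le C\tau_j^{\nu(\gamma_i)}$ for all $j$ and $x$, which is true for $i=0$. By \eqref{m} and \eqref{sum}, $|\Delta_h^3u|\le C|h|^{2+\gamma_{i+1}}$. Lemma \ref{zyg} gives $\|D^2u\|_\infty+[D^2u]_{\gamma_{i+1}}\le C$, and \eqref{e3} gives the assumption for $i+1$. After $n$ steps we obtain, by homogeneity,
\begin{equation}\label{semi}
\|\nabla u\|_\infty+\|D^2u\|_\infty+[D^2u]_\alpha\le C[f]_\alpha,\qquad\lambda\ge\lambda_0.
\end{equation}

For any $\lambda>0$ we have $\|u\|_\infty\le\|f\|_\infty/\lambda$ and $u=R(\lambda_0,N)(f+(\lambda_0-\lambda)u)$. Proposition \ref{rep} gives $[u]_\alpha\le C\|f\|_\infty$, and then \eqref{semi} gives \eqref{sch}.

Finally, let $f$ and $F$ have moduli of continuity $\varpi_f$ and $\varpi_F$. For large $\lambda$, formula \eqref{rep1} with $Y_t=X(t,x)+S(t)z$ yields
\[
|u(x+z)-u(x)|\le\int_0^\infty e^{-\lambda t}\big(\varpi_f+\|\nabla u\|_\infty\varpi_F\big)(\|S(t)z\|)\,dt.
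\]
So $u$ is uniformly continuous. This extends to all $\lambda>0$ through the norm convergent series
\begin{equation}\label{neu}
R(\lambda,N)=\sum_{j\ge0}(\mu-\lambda)^jR(\mu,N)^{j+1},\qquad0<\lambda<\mu.
\end{equation}
For $j=1,2$, apply the inequality $\|D^jw\|_\infty\le C\|w\|_\infty^{1-j/(2+\alpha)}\|w\|_{C_R^{2+\alpha}}^{j/(2+\alpha)}$, which follows from its version on lines, to $w=u(\cdot+z)-u$. It shows that $Du$ and $D^2u$ are uniformly continuous.
\end{proof}

\begin{proof}[Proof of Corollary \ref{holder}]
Apply \eqref{g6} to $\scal{F_t}p$ with $|p|=1$. This gives $\int_0^1|d_t|dt\le C[F]_\alpha|h|^{2+\alpha}$, hence \eqref{cond} with $\beta=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{bounded}]
Constants may now depend on $\|A_R\|$. The implication (c)$\Rightarrow$(a) is \eqref{semi}. By \eqref{dt} and $\|S(\tau-t)-S(\tau)\|_{\mathcal L(H)}\le Ct$,
\[
m_\tau=S(\tau)\int_0^1d_t\,dt+O(\tau^{-\alpha/2}|h|^{2+\alpha}),
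\]
so (b) implies (c).

Assume (a) and put $I=\int_0^1d_t\,dt$. If $[f]_\alpha\le1$, then \eqref{e2} gives $q_t=\nabla u(x)+O(t^{1/2})$. So \eqref{e1}, \eqref{dt} and (a) imply
\begin{equation}\label{test}
|\scal I{\nabla u(x)}|\le C|h|^{2+\alpha}.
\end{equation}
Let $\ell\in\X^*$ with $\ell|_H=\scal\cdot p$ and $|p|\le1$. Such $p$ are dense in the unit ball of $H$. Take $f^n=n\sin(\ell/n)$, so that $|\nabla f^n|\le1$ and $\nabla f^n\to p$ pointwise. By \eqref{rep2} the corresponding solutions satisfy
\[
\nabla u^n(x)=\int_0^\infty e^{-\lambda t}S(t)^*\E\nabla f^n(y_t+W_A(t))\,dt+O(\lambda^{-1/2}\|\nabla u^n\|_\infty),
\]
with a structural constant. Thus $\|\nabla u^n\|_\infty\le C/\lambda$ for large $\lambda$, and the integral tends to $(\lambda-A_R^*)^{-1}p$. If $\lambda$ is large, independently of $y$ and $p$, it follows that $\limsup_n|\lambda\nabla u^n(x)-p|\le1/2$. Then \eqref{test} gives $|\scal Ip|\le C|h|^{2+\alpha}+|I|/2$. Taking the supremum over $p$ proves (b).
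\end{proof}

\subsection*{The stochastic heat equation}
We now work in the setting \eqref{she}. Let $k_t$ be the heat kernel on $\T$. On bounded time intervals,
\[
\|S(t)\|_\HS+\|S(t)\|_{L^2\to L^\infty}\le Ct^{-1/4},\qquad
\varsigma_t^2:=\E W_A(t)(\xi)^2=\int_0^tk_{2s}(0)ds\asymp t^{1/2}.
\]
Let $b_t$ be the convolution of $b$ with the centered Gaussian law of variance $\varsigma_t^2$. For bounded Borel $b$, $\kappa>0$, $j\ge0$ and $t\le5$,
\begin{equation}\label{bt}
T_tF(x)=b_t(S(t)x),\qquad\|b_t^{(j)}\|_\infty\le Ct^{-\kappa-j/4}\|b\|_{\CC^{-4\kappa}}.
\end{equation}
Since $DT_tF(x)h=b_t'(S(t)x)S(t)h$, it follows that
\begin{equation}\label{Ft}
|T_tF|+t^{1/4}\|DT_tF\|+t^{1/2}\|DT_tF\|_\HS\le Ct^{-\kappa}\|b\|_{\CC^{-4\kappa}}.
\end{equation}

Fix $\kappa_0\in(1/4,3/8)$ with $-4\kappa_0<\theta$, and put
\[
\sigma_0:=\kappa_0+\tfrac14\in(\tfrac12,\tfrac58),\qquad\eps:=\tfrac38-\kappa_0\in(0,\tfrac18),
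\]
so that $\kappa_0+\sigma_0=1-2\eps$. We first prove estimates for bounded Borel $b$, with constants that do not involve $\|b\|_\infty$. For $g\in B_b$ let
\[
\|g\|_*:=\sup_{0<t\le1}\big(t^{\kappa_0}\|T_tg\|_\infty+t^{\sigma_0}\|\nabla T_tg\|_\infty\big)\le C\|g\|_\infty.
\]

\begin{lemm}\label{first}
Let $\lambda\ge1$, $\|g\|_*\le1$ and $V=\nabla R(\lambda,L)g$. For $t\le5$, with $C=C(\kappa_0)$,
\begin{gather}
|V|\le C\lambda^{\sigma_0-1},\qquad\|DT_tV\|_\HS\le Ct^{1/2-\sigma_0},\qquad\Sigma_tV\le Ct^{1-\sigma_0},\label{v1}\\
\|V(x)\|_{L^\infty(\T)}\le C,\qquad\|V(x)-V(x')\|_{L^\infty(\T)}\le C|x-x'|^{1/4},\label{v2}\\
t^{-\eps}|\Cov_t(F,V)|+\|\scal FV\|_*\le C\lambda^{-\eps}\|b\|_{\CC^{-4\kappa_0}}.\label{v3}
\end{gather}
\end{lemm}

\begin{proof}
By \eqref{g4}, $V=\int_0^\infty e^{-\lambda s}S(s/2)T_{s/2}\nabla T_{s/2}g\,ds$, and $|\nabla T_sg|\le(s\wedge1)^{-\sigma_0}$. This gives the first bound. By \eqref{g1},
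\[
\|DT_tV\|_\HS\le C\int_0^\infty e^{-s}((t+s)\wedge1)^{-1/2}(s\wedge1)^{-\sigma_0}ds\le Ct^{1/2-\sigma_0},
\]
and \eqref{g2} completes \eqref{v1}. For $s\le1$ the integrand defining $V$ has $L^\infty(\T)$ norm at most $Cs^{-1/4-\sigma_0}$. Its increments have norm at most $Cs^{-1/4-\sigma_0}(|x-x'|s^{-1/2})^{1/4}$. Since $3/8+\sigma_0<1$, we obtain \eqref{v2}.

We also have $\|DT_tV\|_\HS\le Ct^{-1/2}\lambda^{\sigma_0-1}$. Interpolating with \eqref{v1} gives $\|DT_tV\|_\HS\le C\lambda^{-\eps}t^{1/2-\sigma_0-\eps}$. The covariance bound follows from \eqref{g2} and \eqref{Ft}. Now use
\[
T_t\scal FV=\scal{T_tF}{T_tV}+\Cov_t(F,V).
\]
For $\|b\|_{\CC^{-4\kappa_0}}\le1$, this is bounded by $C\lambda^{-\eps}t^{-\kappa_0}$. Applying $\nabla T_t$, with the product rule for the first term and \eqref{g1} for the second, gives $|\nabla T_{2t}\scal FV|\le C\lambda^{-\eps}(t^{-\sigma_0}+t^{\eps-1/2})$. This proves \eqref{v3}.
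\end{proof}

Let $\mathcal B_\lambda g:=\scal F{\nabla R(\lambda,L)g}$. By \eqref{pert},
\begin{equation}\label{fix}
u=R(\lambda,L)g,\qquad g=f+\mathcal B_\lambda g=f+\scal FV,\qquad V=\nabla u.
\end{equation}
If $b$ ranges over a bounded subset of $\CC^{-4\kappa_0}$, there is $\lambda_2\ge1$ such that $\mathcal B_\lambda$ has norm at most $1/2$ for $\|\cdot\|_*$ when $\lambda\ge\lambda_2$. Since $\mathcal B_\lambda$ is linear in $b$, for two such reaction terms $b,\tilde b$ we get
\begin{equation}\label{stab}
\|g\|_*+\|\nabla u\|_\infty\le C\|f\|_\infty,\qquad
\|u-\tilde u\|_\infty\le C\|g-\tilde g\|_*\le C\|b-\tilde b\|_{\CC^{-4\kappa_0}}\|f\|_\infty.
\end{equation}

In the next two statements,
\[
\delta:=\min\{\alpha/2,\eps,1/16\},\qquad0<\kappa\le\kappa_0,\qquad\sigma:=\kappa+\tfrac14.
\]
Constants may depend on $\alpha,\kappa,\kappa_0,\lambda$ and on an upper bound for $\|b\|_{\CC^{-4\kappa}}$. The following lemma exploits the local nature of $F$.

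\begin{lemm}\label{second}
Let $s\mapsto p_s\in H$ be Borel with $|p_s|\le1$. For $t\le1$,
\[
\int_0^3\Sigma_t\Cov_t\big(F,\nabla T_s\scal F{p_s}\big)\,ds\le Ct^{1/2-\kappa+\delta}.
\]
\end{lemm}

\begin{proof}
Fix $s$ and write $p=p_s$. We have $T_r\nabla T_s\scal Fp(x)=S(s)[b'_{r+s}(S(r+s)x)p]$. By \eqref{g2} the covariance equals $\int_0^tT_{t-r}\Gamma_r\,dr$, where
\[
\Gamma_r(x)=\iint_{\T^2}(k_sk_{2r+s})(\xi-\eta)\,p(\eta)\,\Psi\big(S(r)x(\xi),S(r+s)x(\eta)\big)\,d\xi\,d\eta
\]
and $\Psi(m_1,m_2)=b_r'(m_1)b''_{r+s}(m_2)$. With $\Lambda:=r^{-\sigma}(r+s)^{-\sigma-1/4}$, \eqref{bt} gives $|\Psi|\le C\Lambda$ and $|\partial_i\Psi|\le C\Lambda r^{-1/4}$.

Conditioning reduces variance, so $\Sigma_t(T_{t-r}\Gamma_r)\le\Sigma_{2t-r}\Gamma_r$. Let
\[
Z=S(2t-r)x+W_A(2t-r),\qquad G=\big(S(r)Z(\xi),S(r+s)Z(\eta)\big),
\]
and define $G'$ in the same way from $(\xi',\eta')$. Each $\Cov(G_i,G_j')$ has the form
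\[
\int_0^{2t-r}k_{2v+r'+r''}(\zeta-\zeta')\,dv\le Ce^{-c|\zeta-\zeta'|^2/(t+s)},
\]
where $r',r''\in\{r,r+s\}$, $\zeta\in\{\xi,\eta\}$, $\zeta'\in\{\xi',\eta'\}$, and distances are taken in $\T$. We use the Gaussian covariance inequality
\[
|\Cov(\Psi(G),\Psi(G'))|\le\sum_{i,j}\|\partial_i\Psi\|_\infty\|\partial_j\Psi\|_\infty|\Cov(G_i,G'_j)|.
\]
Interpolating it, with exponent $4\delta$, with the trivial bound $C\Lambda^2$ gives
\[
|\Cov(\Psi(G),\Psi(G'))|\le C\Lambda^2r^{-2\delta}\sum_{\zeta,\zeta'}e^{-4\delta c|\zeta-\zeta'|^2/(t+s)}.
\]
The last kernel has $L^1(\T)$ norm at most $C(t+s)^{1/2}$. Also $k_{2r+s}\le C(r+s)^{-1/2}$, and both marginals of $k_s(\xi-\eta)|p(\eta)|$ have $L^2$ norm at most $1$. Young's inequality therefore gives
\[
\Sigma_{2t-r}\Gamma_r\le Cr^{-\sigma-\delta}(r+s)^{-\sigma-3/4}(t+s)^{1/4}.
\]
Integrate in $s$, separating $s\le t$ from $s>t$, and recall that $1/4<\sigma<5/8$. The quantity to be estimated is at most
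\[
C\int_0^tr^{-\sigma-\delta}\big(t^{1/4}r^{1/4-\sigma}+t^{-1/8}\big)dr\le Ct^{7/8-\sigma-\delta}\le Ct^{1/2-\kappa+\delta}.
\]
The integral converges because $\delta<2\eps\le5/4-2\sigma$.
\end{proof}

\begin{prop}\label{hess}
Let $\lambda\ge\lambda_2$ and $\|f\|_{C^\alpha_R}\le2$, and let $g,V$ be as in \eqref{fix}. For $t\le1$, $x\in\X$ and every constant function $z$,
\begin{align}
\|D^2T_tg(x)\|&\le C\big(t^{-1+\alpha/2}+t^{-1/2-\kappa}\big),\label{h1}\\
\|D^2T_t[g-\scal F{V(z)}](x)\|&\le C\big(t^{-1+\alpha/2}+t^{-1/2-\kappa}(t^\delta+|x-z|^{1/4})\big).\label{h2}
\end{align}
\end{prop}

\begin{proof}
Write $T_tg=T_tf+\pi_t+\rho_t$, where now $\pi_t:=\scal{T_tF}{T_tV}$ and $\rho_t:=\Cov_t(F,V)$. By \eqref{v3}, $|\rho_t|\le Ct^\eps$.

\emph{Step 1: the product.} We have
\begin{equation}\label{pi}
\begin{split}
D^2\pi_t(x)(h,h)={}&\scal{b_t''(S(t)x)(S(t)h)^2}{T_tV}\\
&+2\scal{DT_tFh}{DT_tVh}+\scal{T_tF}{D^2T_tV(h,h)}.
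\end{split}
\end{equation}
Let $|h|\le1$. By \eqref{bt} and \eqref{v2} the first term is $O(t^{-1/2-\kappa})$. By \eqref{Ft}, \eqref{v1} and \eqref{g1} the others are $O(t^{1/2-2\sigma_0})$ and $O(t^{-\kappa_0-\sigma_0})$. All three are $O(t^{-1+\eps})$. Applying $T_t$ to the decomposition of $T_tg$ and using Lemma \ref{gauss}, we find $\|D^2T_tg\|\le Ct^{-1+\delta}$ for $t\le1$. One more use of \eqref{g1} gives $\|D^3T_tg\|\le Ct^{-3/2+\delta}$. Both derivatives are bounded for $t\ge1$. Consequently $\|DV\|\le C$ and
\[
\|D^2T_tV\|\le C+C\int_0^1\min\{t^{-1/2}s^{-1+\delta},s^{-3/2+\delta}\}\,ds+C\int_1^\infty e^{-s}ds\le Ct^{-1/2+\delta}.
\]
So the last two terms of \eqref{pi} are in fact $O(t^{-1/2-\kappa+\delta})$.

\emph{Step 2: the covariance.} We claim that
\begin{equation}\label{rho}
\Sigma_t\rho_t\le Ct^{1/2-\kappa+\delta}.
\end{equation}
For bounded Borel $\psi:\X\to H$, the operator $DT_r\psi=(T_{r/2}DT_{r/2}\psi)S(r/2)$ is a product of two Hilbert--Schmidt operators. Its trace norm is at most $Cr^{-3/4}(T_r|\psi|^2)^{1/2}$. Pairing it with $\|DT_rF\|\le Cr^{-\sigma}$ in \eqref{g2}, we obtain for $s,t\le1$
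\begin{equation}\label{tr}
\begin{split}
\Sigma_t\Cov_t(F,T_s\psi)&\le C\int_0^tr^{-\sigma}(r+s)^{-3/4}dr\;(T_{2t+s}|\psi|^2)^{1/2}\\
&\le C(s\wedge t)^{1-\sigma}s^{-3/4}(T_{2t+s}|\psi|^2)^{1/2}.
\end{split}
\end{equation}

Fix $x$ and $t$, and write $V=3\int_0^\infty e^{-3\lambda s}\nabla T_{3s}g\,ds$. The part $s>1$ equals $T_1\psi$ with $|\psi|\le C$. It contributes $O(t^{1-\sigma})=O(t^{3/4-\kappa})$ to \eqref{rho}. For $s\le1$ let $p_s:=T_{2t+3s}V(x)$. Then
\[
\nabla T_{3s}g=\nabla T_{3s}\scal F{p_s}+T_s\psi_s,
\]
where
\[
\psi_s=S(2s)T_s\big[(DT_sF)^*(T_sV-p_s)+(DT_sV)^*T_sF\big]+S(s)\nabla T_s(T_sf+\rho_s).
\]
The terms $\nabla T_{3s}\scal F{p_s}$ are handled by Lemma \ref{second}. Using the bound for $\Sigma_{2t+3s}V$ in \eqref{v1}, together with $\|DV\|\le C$, \eqref{Ft} and Lemma \ref{gauss}, we get
\[
(T_{2t+s}|\psi_s|^2(x))^{1/2}\le C\big(s^{-\sigma}(t+s)^{1-\sigma_0}+s^{-1/2+\delta}\big).
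\]
Since $\sigma+\sigma_0<5/4$,
\[
\int_0^1(s\wedge t)^{1-\sigma}s^{-3/4}\big(s^{-\sigma}(t+s)^{1-\sigma_0}+s^{-1/2+\delta}\big)ds\le C\big(t^{1-\sigma}+t^{3/4-\sigma+\delta}\big).
\]
Together with \eqref{tr} and Minkowski's inequality, this proves \eqref{rho} at $x$.

\emph{Step 3: conclusion.} Let $Z=S(t)x+W_A(t)$ and $|h|\le1$. Step 1, \eqref{rho} and Lemma \ref{gauss} give
\[
D^2T_{2t}g(x)(h,h)=\E\scal{b_t''(S(t)Z)(S(2t)h)^2}{T_tV(Z)}+O\big(t^{-1+\alpha/2}+t^{-1/2-\kappa+\delta}\big).
\]
Now \eqref{h1} follows from \eqref{bt} and \eqref{v2}. Subtracting $D^2T_{2t}\scal F{V(z)}$ replaces $T_tV(Z)$ by $T_tV(Z)-V(z)$. Since $S(2t)z=z$, \eqref{v2} gives
\[
\E\|T_tV(Z)-V(z)\|_{L^\infty(\T)}\le C\,\E|S(2t)(x-z)+W_A(2t)|^{1/4}\le C(|x-z|^{1/4}+t^{1/16}),
\]
which proves \eqref{h2}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{heat}]
The functions $b^n$ are bounded. They converge to $b$ in $\CC^{-4\kappa_0}$ and form a bounded sequence in every $\CC^s$ that contains $b$. By \eqref{stab} and \eqref{neu}, the resolvents converge in $\mathcal L(B_b)$ for every $\lambda>0$, and the limit is \eqref{res} when $b$ is bounded and Borel. The limits satisfy the resolvent identity and map $B_b$ boundedly into the Lipschitz functions. So \eqref{sch} holds either for all $\lambda>0$ or for none, and we may take $\lambda\ge\lambda_2$ as large as we wish. Let $u^n,g^n,V^n$ be given by \eqref{fix} for $b^n$.

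\emph{Sufficiency.} Let $b\in\CC^{2\alpha-2}$ and $\|f\|_{C^\alpha_R}\le1$. Take $\kappa=\min\{\kappa_0,(1-\alpha)/2\}$. By \eqref{h1} and \eqref{g1}, $\|D^jT_tg^n\|\le C(t\wedge1)^{(\alpha-j)/2}$ for $j=2,3$. Using $j=2$ for $t\le|h|^2$ and $j=3$ for $t>|h|^2$, we get $|\Delta^3_hu^n|\le C|h|^{2+\alpha}$ for $|h|\le1$, uniformly in $n$. Let $n\to\infty$ and apply Lemma \ref{zyg}.

\emph{Necessity.} Assume \eqref{sch}. We show that, for $0<\kappa\le\kappa_0$,
\begin{equation}\label{boot}
b\in\CC^{-4\kappa}\quad\Longrightarrow\quad b\in\CC^{2\gamma-2},\qquad\gamma:=\min\{\alpha,1-2\kappa+2\delta\}.
\end{equation}
This replaces $\kappa$ by $\max\{(1-\alpha)/2,\kappa-\delta\}$. Since $\delta$ does not depend on $\kappa$, finitely many steps starting from $\kappa_0$ give $b\in\CC^{2\alpha-2}$.

For $z\in\R$, identified with a constant function, take $f(x)=\sin(\int_\T x\,d\xi-z)$. Then $T_tf=e^{-t/2}f$, so $\mathcal B_\lambda f=\frac3{2\lambda+1}\mathcal B_1f$ and $\|g^n-f\|_*\le2\|\mathcal B_\lambda f\|_*\le C/\lambda$, with $C$ independent of $\lambda$. Since $u^n$ is invariant under rotations of $\T$, the function $V^n(z)$ is a constant $v_n$. By \eqref{v1}, $|v_n-(\lambda+1/2)^{-1}|\le C\lambda^{\sigma_0-2}$. We fix $\lambda$ so large that $v_n\ge1/(2\lambda)$ for all $n$ and $z$.

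Let $E_t=T_t[g^n-\scal{F^n}{V^n(z)}]$, where $F^n(x)=b^n\circ x$. Since $E_t=T_{t/2}E_{t/2}$, \eqref{g1} shows that $\|D^3E_t(x)\|$ is bounded by $Ct^{-1/2}$ times the right-hand side of \eqref{h2}. Splitting at $t=|h|^2$ as above, we get for $|h|\le1$
\[
\int_0^1|\Delta_h^4E_t(z-2h)|\,dt\le C|h|^{2+\gamma}.
\]
The times $t\ge1$ contribute $O(|h|^3)$ to $\Delta_h^4u^n$. Thus
\[
|\Delta_h^4u^n(z-2h)-v_nJ_n(z)|\le C|h|^{2+\gamma},
\]
where
\[
J_n(z):=\int_0^1e^{-\lambda t}\int_\T\Delta^4_{S(t)h(\xi)}b^n_t\big(z-2S(t)h(\xi)\big)\,d\xi\,dt.
\]
By \eqref{sch} and the norm convergence of the resolvents,
\begin{equation}\label{J}
\limsup_{n\to\infty}\|J_n\|_{L^\infty(\R)}\le C|h|^{2+\gamma}.
\end{equation}

For $0<\varrho\le1/2$ choose $h=\varrho^3k_{\varrho^4}$. Then $|h|\le\varrho^2$ and $S(t)h=\varrho w_t$, where $w_t=\varrho^2k_{t+\varrho^4}$ satisfies
\[
0<w_t\le1,\qquad\int_\T w_t^4\,d\xi\asymp\varrho^8(t+\varrho^4)^{-3/2}\quad(t\le1).
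\]
The function $J_n$ is obtained from $b^n$ by the Fourier multiplier $\mathfrak m(\varrho\,\cdot)$, where
\[
\mathfrak m(\nu)=16\int_0^1e^{-\lambda t}e^{-\nu^2\varsigma_t^2/(2\varrho^2)}\int_\T\sin^4(\nu w_t/2)\,d\xi\,dt.
\]
For $1/2\le|\nu|\le2$, the function $\mathfrak m$ and its first two derivatives are $O(\varrho^6)$, and the times $t\le\varrho^4$ give $\mathfrak m\ge c\varrho^6$. Hence, for a smooth $\phi$ supported in this annulus, $\phi/\mathfrak m$ is the Fourier transform of a function with $L^1$ norm at most $C\varrho^{-6}$. By \eqref{J},
\[
\|\phi(-i\varrho\,\partial)b\|_\infty\le C\varrho^{-6}\varrho^{2(2+\gamma)}=C\varrho^{2\gamma-2}.
\]
These are the Littlewood--Paley bounds defining $\CC^{2\gamma-2}$. The low frequencies are controlled by $\|b\|_{\CC^\theta}$. This proves \eqref{boot}.
\end{proof}

\section{Examples}\label{s:ex}

\subsection*{Unbounded discontinuous reaction terms}
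In \eqref{she}, let $b$ be any Borel function with $|b(r)-b(r')|\le M(1+|r-r'|)$. Hypotheses \ref{H} hold, and $\|b_t^{(j)}\|_\infty\le Ct^{-j/4}$ for $j=2,3$ and $t\le1$. Therefore
\[
\|d_t\|_{L^1}\le Ct^{-(2+\alpha)/4}\|S(t)h\|_{L^{2+\alpha}}^{2+\alpha}\le Ct^{-(1+\alpha)/2}|h|^{2+\alpha}.
\]
Since $\|S(t)\|_{L^1\to L^2}\le Ct^{-1/4}$, the left-hand side of \eqref{cond} is at most $C\tau^{1/4-\alpha/2}|h|^{2+\alpha}$. So Theorem \ref{main} applies with $\beta=1/4$ for every $\alpha\in(0,1)$.

\subsection*{The bound on $\beta$}
Let $\X=\R^3$, $R=I$, $A={\rm diag}(0,0,-\mu)$ with $\mu\ge1$, and
\[
F(x)=\big(\sin(x_3/r),\,0,\,\mu^\beta\varrho^\alpha\sin(x_2/\varrho)\big),\qquad r=\mu^{-1/(2+\alpha)}.
\]
Take $\varrho$ so small that $\mu^\beta\varrho^\alpha\le1$ and $4\mu\varrho^2\le1$. The constants $M,C_0,\omega_0$ can be chosen independently of $\mu$ and $\varrho$. Along $y_t=S(t)x$, the first and third components of $d_t$ are bounded by
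\[
C(e^{-\mu t}|h|/r)^{2+\alpha}\qquad\text{and}\qquad C\mu^\beta\varrho^{-2}e^{-t/(2\varrho^2)}|h|^{2+\alpha}.
\]
So the left-hand side of \eqref{cond} is at most $C(1+\mu^\beta e^{-\mu\tau})|h|^{2+\alpha}$, and \eqref{cond} holds with $K$ independent of $\mu$ and $\varrho$.

Suppose that the conclusion of Theorem \ref{main} is true for this $\beta$. Take $\lambda=1$ and $f=\sin x_1$, so that $u$ is bounded in $C^{2+\alpha}$ uniformly in $\mu$ and $\varrho$. On the $x_2$-axis the equation reads
\[
\mu^\beta\varrho^\alpha\sin(x_2/\varrho)\,\partial_3u=u-\tfrac12\sum_{i=1}^3\partial_i^2u.
\]
Comparing $x_2=0$ with $x_2=\pi\varrho/2$ gives $\mu^\beta|\partial_3u(0,\pi\varrho/2,0)|\le C$. As $\varrho\to0$, Lemma \ref{dynkin} shows that $u$ converges uniformly to the solution $u^0$ for the drift $(\sin(x_3/r),0,0)$. The gradients converge too, by the uniform $C^2$ bound. Hence $\mu^\beta|\partial_3u^0(0)|\le C$.

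On the other hand, if $O_s$ is the third component of $W_A(s)$, then
\[
u^0(0,0,x_3)=\int_0^\infty e^{-3t/2}\,\E\sin\Big(\int_0^t\sin\frac{e^{-\mu s}x_3+O_s}r\,ds\Big)dt.
\]
Since $\E O_s^2\le1/(2\mu)=o(r^2)$, differentiation gives $\mu r\,\partial_3u^0(0)\to2/3$ as $\mu\to\infty$. Since $\mu r=\mu^{(1+\alpha)/(2+\alpha)}$, we conclude that $\beta\le\frac{1+\alpha}{2+\alpha}$. We do not decide the case of equality.

\begin{thebibliography}{99}

\bibitem{ABLM} Athreya, S., Butkovsky, O., L\^e, K., Mytnik, L. {\it Well-posedness of stochastic heat equation with distributional drift and skew stochastic heat equation}, Comm. Pure Appl. Math. {\bf 77}, 2708--2777 (2024).

\bibitem{BF} Bignamini, D.A., Ferrari, S. {\it Schauder regularity results in separable Hilbert spaces}, arXiv:2205.14388 (2022).

\bibitem{BF2} Bignamini, D.A., Ferrari, S. {\it Schauder estimates for stationary and evolution equations associated to stochastic reaction-diffusion equations driven by colored noise}, arXiv:2207.13042 (2022).

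\bibitem{BM} Butkovsky, O., Mytnik, L. {\it Weak uniqueness for singular stochastic equations}, arXiv:2405.13780 (2024).

\bibitem{CDP96} Cannarsa, P., Da Prato, G. {\it Schauder estimates for Kolmogorov equations in Hilbert spaces}, Pitman Res. Notes Math. Ser., vol. 350, Longman, Harlow, 100--111 (1996).

\bibitem{CG} Catellier, R., Gubinelli, M. {\it Averaging along irregular curves and regularisation of ODEs}, Stochastic Process. Appl. {\bf 126}, 2323--2366 (2016).

\bibitem{CDP12} Cerrai, S., Da Prato, G. {\it Schauder estimates for elliptic equations in Banach spaces associated with stochastic reaction-diffusion equations}, J. Evol. Equ. {\bf 12}, 83--98 (2012).

\bibitem{CL19} Cerrai, S., Lunardi, A. {\it Schauder theorems for Ornstein--Uhlenbeck equations in infinite dimension}, J. Differential Equations {\bf 267}, 7462--7482 (2019).

\bibitem{CHM} Chaudru de Raynal, P.-\'E., Honor\'e, I., Menozzi, S. {\it Sharp Schauder estimates for some degenerate Kolmogorov equations}, arXiv:1810.12227 (2018).

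\bibitem{DP13} Da Prato, G. {\it Schauder estimates for some perturbation of an infinite dimensional Ornstein--Uhlenbeck operator}, Discrete Contin. Dyn. Syst. Ser. S {\bf 6}, 637--647 (2013).

\bibitem{DFPR} Da Prato, G., Flandoli, F., Priola, E., R\"ockner, M. {\it Strong uniqueness for stochastic evolution equations in Hilbert spaces perturbed by a bounded measurable drift}, Ann. Probab. {\bf 41}, 3306--3344 (2013).

\bibitem{DZ} Da Prato, G., Zabczyk, J. {\it Stochastic equations in infinite dimensions}, Second Edition, Cambridge University Press, Cambridge, 2014.

\bibitem{GIP} Gubinelli, M., Imkeller, P., Perkowski, N. {\it Paracontrolled distributions and singular PDEs}, Forum Math. Pi {\bf 3}, e6 (2015).

\bibitem{KP} Krylov, N.V., Priola, E. {\it Elliptic and parabolic second-order PDEs with growing coefficients}, Comm. Partial Differential Equations {\bf 35}, 1--22 (2010).

\bibitem{LR21} Lunardi, A., R\"ockner, M. {\it Schauder theorems for a class of (pseudo-)differential operators on finite- and infinite-dimensional state spaces}, J. Lond. Math. Soc. (2) {\bf 104}, 492--540 (2021).

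\bibitem{PZ} Priola, E., Zambotti, L. {\it New optimal regularity results for infinite-dimensional elliptic equations}, Boll. Unione Mat. Ital. Sez. B (8) {\bf 3}, 411--429 (2000).

\bibitem{Tr} Triebel, H. {\it Interpolation theory, function spaces, differential operators}, Second Edition, Johann Ambrosius Barth, Heidelberg, 1995.

\end{thebibliography}
\end{document}
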